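\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amscd}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rad}{rad}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{The existence problem for closed symmetric monoidal structures
on $R$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{keyword}
closed symmetric monoidal, module, Artinian ring, undecidability
\MSC 18M05 \sep 16D90 \sep 16G10 \sep 03D35
\end{keyword}

\begin{abstract}
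Hovey asked which rings $R$ admit an additive closed symmetric monoidal
structure on their category of modules. We prove that no algorithm
answers this question, even for rings whose additive group is free of
finite rank. On the other hand, we give necessary and sufficient
conditions for a module to be the unit of such a structure when it is
projective, when it is the quotient of $R$ by an idempotent ideal, and
when it is a simple module over a finite-dimensional algebra over an
algebraically closed field. In characteristic $0$, such a simple module
is a unit if and only if it has no self-extensions. It follows that
every such algebra of finite global dimension has a structure, and has
a proper class of them unless it is a matrix algebra. A local Artinian
$\Q$-algebra has exactly one structure if it is commutative and none
otherwise.
\end{abstract}

\maketitle

\section*{Introduction}

Modules over a commutative ring can be tensored, and so can modules
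over a cocommutative Hopf algebra. In~\cite{hovey}, Hovey asked what
happens in general. For which rings $R$ does the category of left
$R$-modules have an additive closed symmetric monoidal structure? He
used Watts' theorem to encode such a structure $-\wedge-$ by the module
$\Lambda=R\wedge R$ with its two right actions, the unit $K$, and
coherence isomorphisms. He deduced that a simple Artinian ring has one
structure or none, according to whether its division ring is
commutative, and he studied the group algebra of $\Z/2$ in detail. The
case $R=\Z$ goes back to Foltz, Lair and Kelly~\cite{flk}.

This encoding does not tell us whether the data exist. The module
$\Lambda$ can be arbitrarily large even when $R$ is finite-dimensional,
so there is no evident finite search. The product need not be exact, so
the theory of tensor categories does not apply directly either.

We show that the question has no algorithmic answer. To each polynomial
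$f$ with integer coefficients we attach an explicit ring, free of
finite rank over $\Z$, whose modules have a closed symmetric monoidal
structure if and only if $f$ has an integer zero
(Theorem~\ref{thm-undecidable}). By Matiyasevich's theorem, \emph{the
existence problem is undecidable}, and dropping the symmetry does not
help. Over a field of characteristic $0$, the existence problem for
algebras with two simple modules already contains the problem of
finding a rational point on an arbitrary affine variety
(Theorem~\ref{thm-variety}).

The problem does have a complete answer once we fix the type of the
unit. Over any ring, a finitely generated projective module $K$ is the
unit of a closed symmetric monoidal structure if and only if the map
from the center $Z(R)$ to $\End_R(K)$ has a ring-theoretic section. The
same criterion holds for $K=R/I$ when $I$ is idempotent
(Theorems~\ref{thm-projective} and~\ref{thm-idempotent}). For a
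finite-dimensional algebra over an algebraically closed field of
characteristic $0$, \emph{a simple module $L$ is a unit if and only if
$\Ext^1_R(L,L)=0$}; that is, if and only if the quiver has no loop at
$L$ (Theorem~\ref{thm-simple}). In characteristic $p$, loops are
allowed exactly when they are accounted for by the action of a finite
unipotent tensor category (Theorem~\ref{thm-simple-p}).

So these structures are far more common than commutative rings and Hopf
algebras would suggest. Every finite-dimensional algebra of finite
global dimension over an algebraically closed field has one, and has a
proper class of them unless it is a matrix algebra. In the opposite
direction, Hovey's theorem on division rings extends to all local
Artinian $\Q$-algebras: there is exactly one structure if the ring is
commutative, and none otherwise. We also settle the two questions about
the unit raised in~\cite[Section~4]{hovey}. We do not know whether the
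existence problem is decidable for finite-dimensional algebras over
$\overline{\Q}$ when the unit is unrestricted.

All of our nonexistence results rest on the observation that a short
exact sequence ending in the unit stays exact after multiplication by
any module. This turns self-extensions of the unit into derivations of
$R$. Related statements about extensions of rigid objects appear
in~\cite[Appendix~C]{cs}. For finite categories with an exact product
and a simple unit, the vanishing of $\Ext^1(K,K)$ in characteristic $0$
is~\cite[Theorem~4.4.1]{egno}; we need it with no exactness and no
finiteness of $\Lambda$. The closest earlier existence result that we
know is that of Huang and Torrecillas~\cite{ht}, who put bialgebra
structures on the path coalgebra of any quiver. Our constructions allow
arbitrary relations, and their products are usually not exact.

In what follows, modules are left modules, and a \emph{closed monoidal
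structure} is an additive monoidal structure on all $R$-modules whose
product preserves colimits in each variable. We say so when it is
symmetric. We suppress associativity and unit isomorphisms. A
\emph{section} of a ring homomorphism is a right inverse that is itself
a ring homomorphism.

\section{The unit}\label{sec-unit}

In this section we fix a closed monoidal structure $-\wedge-$ with unit
$K$, and find restrictions on $K$. We use Watts' theorem~\cite{watts}
in the following form: a colimit-preserving additive functor $F$ on
$R$-modules is naturally isomorphic to $F(R)\otimes_R-$, and natural
transformations correspond to maps of bimodules. The first lemma
refines Theorems~4.4 and~4.5 of~\cite{hovey}.

\begin{lemma}\label{lem-quotient}
Let $q\colon K\to Q$ be a surjection. There is a two-sided ideal $I$
such that $q\wedge X$ is naturally identified with $X\to X/IX$. The
kernel of $q$ is $IK$, and the action map $Z(R/I)\to\End_R(Q)$ has a
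section. In particular, $\End_R(Q)$ is commutative, and
$Z(R)\to\End_R(K)$ has a section. Moreover, $K$ is finitely generated.
\end{lemma}

\begin{proof}
The map $q\wedge R\colon R\to Q\wedge R$ is a surjection of bimodules.
Let $I$ be its kernel. Watts' theorem gives the first claim, and taking
$X=K$ shows that $\ker q=IK$.

An endomorphism $f$ of $Q$ induces a bimodule endomorphism $f\wedge R$
of $R/I$, which is multiplication by a central element $z_f$. The map
$f\mapsto z_f$ is a ring homomorphism. By Watts' theorem $f\wedge X$ is
multiplication by $z_f$ for every $X$, and for $X=K$ this says that
$z_f$ acts on $Q$ as $f$. If $Q=K$, then $I=0$.

Finally, $R=K\wedge R$ is the union of the images of $K'\wedge R$,
where $K'$ runs over the finitely generated submodules of $K$. One of
these images contains $1$. The ideal attached to $K/K'$ is then $R$, so
$K'=RK=K$.
\end{proof}

If $R$ is an algebra over a field $k$ and the structure is $k$-linear,
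then these sections are $k$-linear.

\begin{lemma}\label{lem-pure}
If $0\to A\xrightarrow{\iota}B\xrightarrow{\epsilon}K\to0$ is exact,
then so is
\[
0\to A\wedge X\to B\wedge X\to X\to0
\]
for every module $X$.
\end{lemma}

\begin{proof}
We need only prove that $\iota\wedge X$ is injective. The maps
$\epsilon\wedge B$ and $B\wedge\epsilon$ from $B\wedge B$ to $B$ have
the same composite with $\epsilon$. Hence
$\epsilon\wedge B-B\wedge\epsilon=\iota r$ for a map
$r\colon B\wedge B\to A$. Since $\epsilon\iota=0$, we have
\[
\iota\circ r\circ(B\wedge\iota)=\epsilon\wedge\iota
=\iota\circ(\epsilon\wedge A),
\]
and so $r\circ(B\wedge\iota)=\epsilon\wedge A$. Let
$t\colon T\to A\wedge X$ be the kernel of $\iota\wedge X$. Then
\[
t\circ(\epsilon\wedge T)=(\epsilon\wedge A\wedge X)\circ(B\wedge t)
=(r\wedge X)\circ(B\wedge\iota\wedge X)\circ(B\wedge t)=0.
\]
As $\epsilon\wedge T$ is surjective, $t=0$.
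\end{proof}

Let us say that a left Artinian ring $R$ has \textbf{large
characteristic} if there is an $n\geq1$ such that $(\rad R)^n=0$ and
$n!$ is invertible in $R$. Every left Artinian $\Q$-algebra has this
property.

\begin{theorem}\label{thm-ext}
Suppose $R$ is left Artinian of large characteristic, and $L$ is a
simple quotient of $K$. If the structure is symmetric, or if $K=L$,
then $\Ext^1_R(K,L)=0$.
\end{theorem}

\begin{proof}
Let $I$ be the ideal attached to $K\to L$, and put $\bar R=R/I$. Then
$L=K/IK$ is an $\bar R$-module, and $L\wedge X=X$ for every
$\bar R$-module $X$. Given an extension $0\to L\to E\to K\to0$,
Lemma~\ref{lem-pure} provides an exact sequence
\[
0\to X\to E\wedge X\to X\to0,
\]
natural in the $\bar R$-module $X$. The middle term is also an
$\bar R$-module. Indeed, if $K=L$ then $I=0$, and in the symmetric case
$E\wedge X\cong L\wedge(E\wedge X)$. Thus $\Theta=E\wedge\bar R$ is an
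extension of $\bar R$ by $\bar R$ as $\bar R$-bimodules, and
$E\wedge X=\Theta\otimes_{\bar R}X$. Choose $\theta\in\Theta$ lifting
$1$. The formula $D(r)=r\theta-\theta r$ defines a derivation
$D\colon\bar R\to\bar R$.

We recall the classical argument that $D$ preserves $N=\rad\bar R$. The
subgroup $N+D(N)$ is a two-sided ideal. For $x_1,\dots,x_n\in N$, the
Leibniz rule gives
\[
0=D^n(x_1\cdots x_n)\equiv n!\,D(x_1)\cdots D(x_n)\pmod N.
\]
So $N+D(N)$ is nilpotent modulo $N$, and therefore equals $N$.

Now for $r\in N$ and $\ell\in L$ we have
$r\theta\otimes\ell=\theta\otimes r\ell+D(r)\otimes\ell=0$ in
$\Theta\otimes_{\bar R}L$. Since $N$ also kills the submodule $L$, it
kills $E\wedge L$, which is therefore semisimple. Choose a retraction
of $L\wedge L\to E\wedge L$. Composing it with
$E=E\wedge K\to E\wedge L$ gives a retraction of $L\to E$, because
$L\wedge K\to L\wedge L$ is an isomorphism.
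\end{proof}

For a simple module $L$ over a left Artinian ring, let $J_L$ be the
smallest two-sided ideal such that every composition factor of $R/J_L$
is isomorphic to $L$. This ideal is idempotent. Let $P_L$ be the
projective cover of $L$ as an $R/J_L$-module, and put
$R_L=\End(P_L)^{\op}$. If $R$ is basic and $e$ is the primitive
idempotent belonging to $L$, then $R_L=R/R(1-e)R$. In terms of a
quiver, $R_L$ is obtained by deleting all the other vertices.

\begin{corollary}\label{cor-vertex}
Suppose $R$ is left Artinian of large characteristic, the structure is
symmetric, and $L$ is a simple quotient of $K$. Then $K/J_LK\cong P_L$,
and $R_L$ is commutative.
\end{corollary}

\begin{proof}
Put $Q=K/J_LK$. Its largest semisimple quotient is a nonzero sum of
copies of $L$, and has a commutative endomorphism ring by
Lemma~\ref{lem-quotient}. So there is just one copy, and $Q$ is a
quotient of $P_L$. If it is a proper quotient, then there is an
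extension $0\to L\to E\to Q\to0$ in which $E$ is also a quotient of
$P_L$. By Theorem~\ref{thm-ext}, the map $K\to Q$ lifts to $E$. The
lift is surjective, since $E$ has a unique maximal submodule, and it
factors through $Q$, since $J_LE=0$. This is impossible, as $E$ is
longer than $Q$. So $Q\cong P_L$, and Lemma~\ref{lem-quotient} shows
that $R_L$ is commutative.
\end{proof}

In small characteristic the unit can have self-extensions, but they are
well behaved. Compare~\cite[Proposition~C.3]{cs}.

\begin{proposition}\label{prop-dual}
Suppose the structure is symmetric, $0\to U'\to U\to K\to0$ is exact,
and $U'$ is dualizable. Then $U$ is dualizable, and its dual is an
extension of the dual of $U'$ by $K$.
\end{proposition}

\begin{proof}
Write $[-,-]$ for the internal Hom. As an abelian group,
$[V,E]=\Hom_R(V\wedge R,E)$. So if $X\to E^\bullet$ is an injective
resolution, Lemma~\ref{lem-pure} shows that
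\[
0\to E^\bullet\to[U,E^\bullet]\to[U',E^\bullet]\to0
\]
is exact. Since $H^1(E^\bullet)=0$, the bottom row of the diagram
\[
\begin{CD}
@. X @>>> [U,K]\wedge X @>>> [U',K]\wedge X @>>> 0\\
@. @| @VVV @VVV\\
0 @>>> X @>>> [U,X] @>>> [U',X] @>>> 0
\end{CD}
\]
is exact. The top row is the product of $X$ with the bottom row for
$K$, so it is exact too. The right vertical map is an isomorphism, and
hence so is the middle one. This is the usual criterion for $U$ to be
dualizable, with dual $[U,K]$.
\end{proof}

\section{Closed symmetric monoidal structures}\label{sec-main}

We now construct structures with a prescribed unit. It is easiest to
give all the iterated products at once. That is, for each finite set
$\Omega$ we give a functor $W(M)=W(M_i\mid i\in\Omega)$, which is the
identity when $\Omega$ has one element. For each map
$\Omega\to\Omega'$, with fibers $\Omega_j$, we give a natural
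\emph{regrouping isomorphism}
\[
W\bigl(W(M_i\mid i\in\Omega_j)\mid j\in\Omega'\bigr)
\cong W(M_i\mid i\in\Omega).
\]
These isomorphisms must be compatible with composition of maps, and
must be identities when the map is an identity or $\Omega'$ is a point.
Then $M\wedge N=W(M,N)$ is a symmetric monoidal product with unit
$W(\emptyset)$, because every coherence diagram is made of regrouping
isomorphisms. If it preserves colimits in each variable, it has an
internal Hom~\cite[Lemma~2.2]{hovey}.

\begin{theorem}\label{thm-projective}
Let $R$ be any ring. A finitely generated projective module $K$ is the
unit of a closed symmetric monoidal structure if and only if
$Z(R)\to\End_R(K)$ has a section.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem-quotient}. Conversely, use
a section to regard $S=\End_R(K)$ as a central subring of $R$. In this
proof $\otimes$ means $\otimes_S$. Put $M^0=\Hom_R(K,M)$. This functor
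preserves colimits, and $(M\otimes V)^0=M^0\otimes V$ for every
$S$-module $V$. As $K^0=S$, the evaluation $K\otimes M^0\to M$ becomes
an isomorphism after applying $(-)^0$.

Let $W(M)$ be the pushout of the family of evaluation maps
\[
K\otimes\bigotimes_{l\in\Omega}M_l^0\longrightarrow
M_i\otimes\bigotimes_{l\neq i}M_l^0\qquad(i\in\Omega)
\]
under their common source. In particular $W(\emptyset)=K$. All these
maps become isomorphisms after applying $(-)^0$, so
$W(M)^0=\bigotimes_lM_l^0$. Since $\otimes$ preserves colimits, an
iterated product is a pushout of pushouts, all under the same object
$K\otimes\bigotimes_lM_l^0$. This gives the regrouping isomorphisms.
They commute with the maps from the terms of the pushout diagram, which
are jointly surjective, so they are compatible with composition. It is
clear that $W$ preserves colimits in each variable.
\end{proof}

\begin{theorem}\label{thm-idempotent}
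Let $R$ be any ring, and $I$ a two-sided ideal with $I^2=I$. Then $R/I$
is the unit of a closed symmetric monoidal structure if and only if
$Z(R)\to R/I$ has a section.
\end{theorem}

\begin{proof}
Necessity again follows from Lemma~\ref{lem-quotient}. Given a section,
we have $R=S\oplus I$ for a central subring $S$. For $a\in I$, write
$a_i$ for the action of $a$ on the $i$th factor of the tensor product
$\bigotimes_iM_i$ over $S$. Let $W(M)$ be the quotient of this tensor
product by the images of all the operators $a_ib_l$, with $a,b\in I$
and $i\neq l$. We let $s+a\in R$ act on $W(M)$ by $s+\sum_ia_i$. This
is an action, since the cross terms in $(\sum_ia_i)(\sum_lb_l)$ vanish.
We have $W(\emptyset)=R/I$, and $W$ preserves colimits in each
variable.

The point is that
\begin{equation}\label{eq-ideal}
I\cdot W(M)=\sum_{i\in\Omega}\sum_{a\in I}a_iW(M).
\end{equation}
The left side is visibly contained in the right. For the converse, note
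that $(ab)_iw=a\cdot(b_iw)$ for $a,b\in I$ and $w\in W(M)$, and that
every element of $I$ is a sum of such products $ab$.

Now consider the iterated product for a map $\Omega\to\Omega'$. It is a
quotient of $\bigotimes_iM_i$. The inner products impose the relations
$a_ib_l=0$ for distinct $i,l$ in the same fiber. By~\eqref{eq-ideal},
the outer product imposes exactly the relations $a_ib_l=0$ for $i,l$ in
different fibers. So the iterated product is $W(M)$, with the same
action of $R$. These isomorphisms are induced by those of $\otimes_S$,
and so they are compatible with composition.
\end{proof}

The $2$-fold bimodule of this structure is the fiber product
$\Lambda=R\times_SR$. In both theorems, if $R$ is a $k$-algebra and the
section is $k$-linear, then so is the structure.

We turn to simple units.

\begin{theorem}\label{thm-simple}
Let $L$ be a simple module over a left Artinian ring $R$. Consider the
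following conditions.
\begin{enumerate}
\item[(a)] $\Ext^1_R(L,L)=0$, and $Z(R)\to\End_R(L)$ has a section.
\item[(b)] $L$ is the unit of a closed symmetric monoidal structure.
\item[(c)] $L$ is the unit of a closed monoidal structure.
\end{enumerate}
Then \textup{(a)} implies \textup{(b)}, which implies \textup{(c)}. If
$R$ has large characteristic, all three are equivalent.
\end{theorem}

For a finite-dimensional algebra over an algebraically closed field,
the section in (a) always exists, so (a) just says that
$\Ext^1_R(L,L)=0$.

\begin{proof}
Suppose (a) holds. The conditions are Morita invariant, so we may
assume that $R$ is basic. If $I$ is the annihilator of $L$, then
$L\cong R/I$ and $R/I\cong\End_R(L)$ is a field. We have
$\Ext^1_R(R/I,L)=\Hom_{R/I}(I/I^2,L)$, so $I=I^2$, and
Theorem~\ref{thm-idempotent} gives (b). Clearly (b) implies (c). In
large characteristic, (c) implies (a) by Theorem~\ref{thm-ext} and
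Lemma~\ref{lem-quotient}.
\end{proof}

The restriction on the characteristic is needed, as the group algebra
of $\Z/p$ in characteristic $p$ shows. To remove it, let $R$ be a
finite-dimensional algebra over an algebraically closed field $k$. Let
$\U_L$ be the category of finite-dimensional $R/J_L$-modules. A
\emph{symmetric tensor category} is a $k$-linear abelian symmetric
monoidal category of finite length in which every object is dualizable
and the unit has endomorphism ring $k$.

\begin{theorem}\label{thm-simple-p}
Let $R$ be a finite-dimensional algebra over an algebraically closed
field $k$, and let $L$ be a simple module. The following are
equivalent.
\begin{enumerate}
\item[(a)] $L$ is the unit of a $k$-linear closed symmetric monoidal
structure.
\item[(b)] $\U_L$ can be made into a symmetric tensor category, and the
finite-dimensional $R$-modules into a module category over it, so that
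the action is $k$-linear and exact in each variable and the inclusion
of $\U_L$ is a module functor.
\end{enumerate}
Moreover, every structure as in \textup{(a)} restricts to a structure
as in \textup{(b)}.
\end{theorem}

\begin{proof}
Assume (a). An injection in $\U_L$ is a composite of injections with
cokernel $L$, so by Lemma~\ref{lem-pure} it remains injective after
applying $-\wedge X$. Thus $U\wedge X$ is exact in $U\in\U_L$, and it
has a finite filtration with quotients $X$. In particular it is
finite-dimensional if $X$ is, and it lies in $\U_L$ if $X$ does. By
Proposition~\ref{prop-dual} and induction on length, each $U\in\U_L$
has a dual in $\U_L$. Hence $U\wedge X$ is also exact in $X$. This
proves (b).

Now assume (b), and write $\odot$ for both the product and the action.
The unit of $\U_L$ is simple, so it is $L$. Put $J=J_L$ and
$\psi M=M/JM$. The functor $\psi$ is right exact, and $\psi(JM)=0$
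because $J^2=J$. For $U\in\U_L$, the module $U\odot JM$ has a finite
filtration with quotients $JM$, so $\psi(U\odot JM)=0$ as well.

For finite-dimensional modules $M_i$, let $W(M)$ be the fiber product
of the surjections
\[
\Bigl(\bigodot_{l\neq i}\psi M_l\Bigr)\odot M_i\longrightarrow
\bigodot_{l\in\Omega}\psi M_l\qquad(i\in\Omega)
\]
over their common target. Then $W(M)$ surjects onto this target, and
the kernel is the sum of the modules
$(\bigodot_{l\neq i}\psi M_l)\odot JM_i$. These are killed by $\psi$,
so $\psi W(M)=\bigodot_l\psi M_l$. Since the action is exact, an
iterated product is a fiber product of fiber products, all over the
same object $\bigodot_l\psi M_l$. This gives the regrouping
isomorphisms. They commute with the projections of the fiber product,
which are jointly injective, so they are compatible with composition.
The unit is $W(\emptyset)=L$.

Finally, there is a natural exact sequence
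\[
0\to\psi M\odot JN\to W(M,N)\to\psi N\odot M\to0.
\]
The outer terms are right exact in $M$, and hence so is the middle
term. By symmetry it is right exact in $N$. The product therefore
extends by filtered colimits to a closed symmetric monoidal structure
on all $R$-modules.
\end{proof}

In odd characteristic this criterion can be made concrete. We use two
known results. First, over an algebraically closed field of
characteristic $p>2$, a finite symmetric tensor category whose only
simple object is the unit is equivalent to $\Rep G$ for a finite
unipotent group scheme $G$~\cite{eg}. Second, a finite module category
over a finite tensor category is equivalent, as a module category, to
the modules over an algebra in that tensor
category~\cite[Section~7.10]{egno}.

\begin{corollary}\label{cor-odd}
In Theorem~\ref{thm-simple-p}, suppose $k$ has characteristic $p>2$.
Then \textup{(a)} holds if and only if there are a finite unipotent
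group scheme $G$, a finite-dimensional $G$-algebra $A$, a
finite-dimensional $G$-module $V\neq0$, and an equivariant surjection
of algebras $A\to\End_k(V)$ with idempotent kernel, such that $R$ is
$k$-linearly Morita equivalent to $A\rtimes G$ with $L$ corresponding
to $V$.

If $R$ is local, then every structure as in \textup{(a)} is exact, and
is equivalent to the usual one on the representations of a finite
unipotent group scheme whose group algebra is $R$.
\end{corollary}

\begin{proof}
Given the data, let $\mathfrak a$ be the kernel. The category $\Rep G$
acts on equivariant $A$-modules by $\otimes_k$. The functor
$U\mapsto U\otimes_kV$ identifies $\Rep G$ with the equivariant modules
killed by $\mathfrak a$. These are closed under extensions, since
$\mathfrak a$ is idempotent, and $V$ is the only simple one. So they
form $\U_V$, and condition (b) holds.

Conversely, assume (b). By the results just quoted, $\U_L\simeq\Rep G$,
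and the finite-dimensional $R$-modules are equivalent to the
equivariant modules over some $G$-algebra $A$. If $V$ corresponds to
$L$, then $U\mapsto U\otimes_kV$ is fully faithful, with image closed
under subobjects and extensions. Full faithfulness gives
$\Hom_G(U,\End_A(V))=\Hom_G(U,k)$ naturally in $U$, so $\End_A(V)=k$.
Let $\mathfrak a$ be the annihilator of $V$. Then $A/\mathfrak a$
embeds in $V^*\otimes_kV$, so it lies in the image and is a sum of
copies of $V$ as an $A$-module. Taking endomorphisms shows that
$A/\mathfrak a$ is a matrix algebra, and hence equals $\End_k(V)$. It
follows that $\mathfrak a/\mathfrak a^2$ lies in the image, and so does
the extension $A/\mathfrak a^2$. Thus $\mathfrak a$ kills
$A/\mathfrak a^2$, which means that $\mathfrak a=\mathfrak a^2$.

If $R$ is local, then $\U_L$ consists of all finite-dimensional
modules, so $R$ is Morita equivalent to the group algebra of $G$. Both
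algebras are basic, so they are isomorphic. The structure on all
modules is determined by filtered colimits.
\end{proof}

\section{Examples}\label{sec-examples}

We begin with rings that have at most one structure. The following
extends~\cite[Theorem~3.3]{hovey} from division rings to local rings.

\begin{theorem}\label{thm-local}
Let $R$ be a local left Artinian ring of large characteristic. If $R$
is not commutative, there is no closed symmetric monoidal structure on
$R$-modules. If $R$ is commutative, every such structure is equivalent
to the usual one.
\end{theorem}

\begin{proof}
Here $J_L=0$ and $P_L=R$. So the unit of any structure is isomorphic to
$R$, by Corollary~\ref{cor-vertex}. By~\cite[Proposition~3.1]{hovey}, a
structure with unit $R$ forces $R$ to be commutative and is equivalent
to $\otimes_R$.
\end{proof}

The hypothesis fails for $\mathbb F_2[\Z/2]$, where $n=p=2$. This is
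why Hovey finds further structures there.

For the rest of this section, $R$ is a finite-dimensional algebra over
an algebraically closed field $k$. Igusa, Liu and Paquette~\cite{ilp}
proved that a simple $R$-module of finite projective dimension has no
self-extensions. Combining this with Theorem~\ref{thm-simple} gives a
large supply of examples, in every characteristic.

\begin{corollary}\label{cor-gldim}
Every simple $R$-module of finite projective dimension is the unit of a
closed symmetric monoidal structure. In particular, such a structure
exists whenever $R$ has finite global dimension.
\end{corollary}

For many algebras, our necessary and sufficient conditions meet with no
assumption on the unit.

\begin{corollary}\label{cor-loops}
Suppose $k$ has characteristic $0$, and each $R_L$ is either $k$ or
noncommutative. Then there is a closed symmetric monoidal structure on
$R$-modules if and only if the quiver of $R$ has a vertex without
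loops.
\end{corollary}

\begin{proof}
We have $R_L=k$ exactly when $\Ext^1_R(L,L)=0$. Now apply
Corollary~\ref{cor-vertex} and Theorem~\ref{thm-simple}.
\end{proof}

For example, this applies to the path algebra of a quiver modulo all
paths of length $m\geq3$, provided no vertex has exactly one loop. For
$m=2$ the answer is different. There the loops at a vertex are central,
so $Z(R)\to R_L$ has a section, and Theorem~\ref{thm-idempotent} always
gives a structure.

Next we show that a vertex without loops almost always yields a great
many structures.

\begin{theorem}\label{thm-class}
Suppose $R$ has at least two isomorphism classes of simple modules, and
$\Ext^1_R(L,L)=0$ for some simple $L$. Then there is a proper class of
inequivalent $k$-linear closed symmetric monoidal structures with unit
$L$.
\end{theorem}

\begin{proof}
We may assume that $R$ is basic, so that $R=k\oplus I$, where $I=I^2$
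is the annihilator of $L$. Let $W$ be the product constructed in
Theorem~\ref{thm-idempotent}. In this proof $\otimes$ means
$\otimes_k$. Choose another simple module $Y$, with primitive
idempotent $e$. Then $e\in I$, and $Y=eY$ is one-dimensional. Put
$\psi M=M/IM$ and $\phi M=eM$. For $T\subseteq\Omega$, put
\[
M_T=\bigotimes_{i\in T}\phi M_i\otimes\bigotimes_{i\notin T}\psi M_i.
\]
The definition of $W$ and~\eqref{eq-ideal} give
\[
\psi W(M)=M_\emptyset,\qquad
I\cdot W(M)=\bigoplus_iIM_i\otimes\bigotimes_{l\neq i}\psi M_l,\qquad
\phi W(M)=\bigoplus_{|T|=1}M_T.
\]
Also, if $M_i=Y$, then $W(M)=Y\otimes\bigotimes_{l\neq i}\psi M_l$.
This vanishes if a second entry equals $Y$.

We enlarge $W$ using the familiar calculus of convex
combinations~\cite{stone}. Fix an ordered field $F$. For a nonempty
finite set $T$, let $\Delta_T$ be the $k$-vector space with basis the
functions $T\to F_{>0}$ whose values sum to $1$. For a surjection
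$T\to T'$ with fibers $T_j$, multiplication of weights is a bijection
on bases, and so gives an isomorphism
\begin{equation}\label{eq-convex}
\Delta_{T'}\otimes\bigotimes_{j\in T'}\Delta_{T_j}\cong\Delta_T.
\end{equation}
These are compatible with composition of surjections, and $\Delta_T=k$
when $T$ is a point. Define
\[
W_F(M)=W(M)\oplus\bigoplus_{|T|\geq2}\Delta_T\otimes M_T\otimes Y.
\]
This preserves colimits in each variable, and
\[
\psi W_F(M)=M_\emptyset,\qquad
\phi W_F(M)=\bigoplus_{T\neq\emptyset}\Delta_T\otimes M_T.
\]

Consider the iterated product for a map $\Omega\to\Omega'$. The summand
$W$ of the outer product is additive in each variable. By the formula
for $W$ with an entry $Y$, it contributes $W(M)$ together with the
terms $\Delta_T\otimes M_T\otimes Y$ for which $|T|\geq2$ and $T$ lies
in one fiber. The outer summand indexed by $T'\subseteq\Omega'$, with
$|T'|\geq2$, contributes by~\eqref{eq-convex} the terms for which $T$
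has image $T'$. Every term of $W_F(M)$ thus occurs exactly once, and we
obtain the regrouping isomorphisms. On the summand $W(M)$ they are
those of $W$. On the summand indexed by $T$ they only rearrange tensor
factors and multiply weights. Hence they are compatible with
composition.

In the resulting structure $Y\wedge Y$ is a sum of $|F|$ copies of $Y$,
and every other product of two simple modules has finite length. So
fields of different cardinalities give inequivalent structures, and
there are ordered fields of every infinite cardinality.
\end{proof}

Taking $R=k\times k$ recovers the proper class of structures announced
in~\cite[Theorem~3.15]{hovey}. We have not used that theorem, because
its assertion that the square of the nonunit simple module $Y$ can be
any module is too strong. Suppose $Y\wedge Y=V\otimes_kK$ with
$V\neq0$. The associativity isomorphism of $Y\wedge Y\wedge Y$ is
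nonzero, so some maps $K\to Y\wedge Y\to K$ satisfy one triangle
identity. The other triangle composite is then a nonzero idempotent of
$Y$, hence the identity. So $Y$ is self-dual,
$\Hom(Y\wedge Y,K)\cong\End(Y)=k$, and $V$ must be one-dimensional.

\section{Diophantine examples}\label{sec-diophantine}

We now prove that the general existence problem is undecidable.

\begin{theorem}\label{thm-undecidable}
There is an algorithm that takes a polynomial $f$ with integer
coefficients and produces the multiplication table of a ring $R_f$,
free of finite rank over $\Z$, for which the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ has an integer zero.
\item[(b)] There is a closed symmetric monoidal structure on
$R_f$-modules.
\item[(c)] There is a closed monoidal structure on $R_f$-modules.
\end{enumerate}
Consequently, no algorithm decides from the multiplication table of
such a ring whether its modules have a closed symmetric monoidal
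structure, or whether they have a closed monoidal structure.
\end{theorem}

\begin{theorem}\label{thm-variety}
Let $k$ be a field of characteristic $0$, and $X$ an affine $k$-scheme
of finite type. There is a finite-dimensional $k$-algebra $R$ with two
simple modules that has the following property. For every field
extension $k'$ of $k$, the modules over $k'\otimes_kR$ have a
$k'$-linear closed symmetric monoidal structure if and only if
$X(k')\neq\emptyset$.
\end{theorem}

The two proofs use the same construction. We first encode the equations
as the problem of splitting a surjection of commutative rings. We then
build a ring whose center is the source of this surjection, and for
which the target is the only possible endomorphism ring of a unit.

Let $k$ be $\Z$ or a field of characteristic $0$, and write $\otimes$
for $\otimes_k$. By introducing new variables for products, any finite
system of polynomial equations over $k$ can be replaced by a system
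$q=(q_1,\dots,q_r)$ of degree at most $2$ in variables
$t=(t_1,\dots,t_m)$, without changing the set of solutions in any
commutative $k$-algebra. There is a symmetric bilinear map
$\beta\colon k^{m+1}\times k^{m+1}\to k^r$ with
\[
\beta\bigl((1,t),(1,t)\bigr)=2q(t).
\]
Let $B=k\oplus k^{m+1}\oplus k^r$ be the commutative $k$-algebra in
which the product of two elements of $k^{m+1}$ is given by $\beta$, and
$k^r$ annihilates $k^{m+1}\oplus k^r$. Let $S=k[x]/(x^2)$. Define a
surjection of algebras
\[
\pi\colon B\to S,\qquad\pi\bigl(c,(t_0,t),w\bigr)=c+t_0x.
\]

\begin{lemma}\label{lem-split}
The map $\pi$ has a $k$-linear section if and only if $q$ has a zero in
$k^m$.
\end{lemma}

\begin{proof}
A section amounts to an element of square zero in $\pi^{-1}(x)$. The
elements of $\pi^{-1}(x)$ are those of the form $(0,(1,t),w)$, and the
square of such an element is $(0,0,2q(t))$.
\end{proof}

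For a $k$-algebra $H$ that is free of finite rank, put
\[
R(H)=\begin{pmatrix}S&S\otimes H\\0&B\otimes H\end{pmatrix},
\]
where $B\otimes H$ acts on $S\otimes H$ through $\pi\otimes1$. The
first column is a projective module $P$ with $\End(P)=S$. A central
element of $R(H)$ is diagonal, and commuting it with the corner shows
that
\begin{equation}\label{eq-center}
Z(R(H))\cong\{\,c\in B\otimes Z(H):(\pi\otimes1)(c)\in S\otimes1\,\}.
\end{equation}
The element $c$ acts on $P$ as $(\pi\otimes1)(c)$.

\begin{proof}[Proof of Theorem~\ref{thm-undecidable}]
Take $k=\Z$, let $q$ be the quadratic system obtained from $f$, and let
$H=\Z\oplus\Z i\oplus\Z j\oplus\Z ij$ be the ring of integral
quaternions. Put $R=R_f=R(H)$. Since $Z(H)=\Z$,
formula~\eqref{eq-center} identifies $Z(R)\to\End(P)$ with
$\pi\colon B\to S$. So (a) implies (b), by Lemma~\ref{lem-split} and
Theorem~\ref{thm-projective}. Clearly (b) implies (c).

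Suppose we have a closed monoidal structure with unit $K$. Write a
subscript $\Q$ for rationalization. The $R_\Q$-modules are the uniquely
divisible $R$-modules, so by additivity they are closed under $\wedge$.
Since $\wedge$ preserves colimits, they form a closed monoidal category
with unit $K_\Q$, which is nonzero and finite-dimensional.

The algebra $R_\Q$ has two simple modules. One is the simple quotient
$L$ of $P_\Q$. The other is the division algebra $H_\Q$, whose
endomorphism ring is not commutative. By Lemma~\ref{lem-quotient}, the
largest semisimple quotient of $K_\Q$ has a commutative endomorphism
ring, so it is $L$. Therefore $K_\Q$ is a quotient of $P_\Q$. Now
$P_\Q$ is a nonsplit extension of $L$ by $L$, so Theorem~\ref{thm-ext}
rules out $K_\Q\cong L$. Hence $K_\Q\cong P_\Q$, and $b\in B$ acts on
$K_\Q$ as $\pi(b)$.

By Lemma~\ref{lem-quotient}, the action map $\rho\colon B\to\End_R(K)$
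has a section. In particular $\End_R(K)$ embeds in $B$, and so is
torsion-free. We claim that $\ker\rho=\ker\pi$. If $\rho(b)=0$, then
$b$ kills $K_\Q$, so $\pi(b)=0$. If $\pi(b)=0$, then $bK$ is a torsion
group. As $K$ is a finitely generated abelian group, $\rho(b)$ is a
torsion element of $\End_R(K)$, and so is zero. This proves the claim.
We can thus identify $\rho$ with $\pi$. So $\pi$ has a section, and
Lemma~\ref{lem-split} gives (a).

The last assertion follows from Matiyasevich's theorem~\cite{mat} that
no algorithm decides~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-variety}]
Let $q$ be a quadratic system defining $X$, let $H$ be the exterior
algebra on two generators, and put $R=R(H)$. This construction commutes
with field extension, so we may assume that $k'=k$.
By~\eqref{eq-center}, $Z(R)$ contains $B$, and the augmentation
$H\to k$ induces a retraction $Z(R)\to B$. Both maps are compatible
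with the maps to $S$. So $Z(R)\to\End(P)$ has a $k$-linear section if
and only if $\pi$ does, that is, if and only if $X(k)\neq\emptyset$. In
that case Theorem~\ref{thm-projective} provides a structure.

Conversely, let $K$ be the unit of a $k$-linear closed symmetric
monoidal structure. The algebra $R$ has two simple modules: the simple
quotient $L$ of $P$, and another one $L'$. The ring
$R_{L'}=B\otimes H$ is not commutative, so $L'$ is not a quotient of
$K$ by Corollary~\ref{cor-vertex}. As in the previous proof, $K$ is
then a quotient of $P$ and cannot be $L$. So $K\cong P$, and
Lemma~\ref{lem-quotient} gives the required section.
\end{proof}

Thus the existence problem for finite-dimensional $\Q$-algebras is at
least as hard as Hilbert's tenth problem over $\Q$. Denef~\cite{denef}
proved that Hilbert's tenth problem over $\Q(t)$ is undecidable, so the
existence of a linear structure for a finite-dimensional algebra over
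$\Q(t)$ is undecidable as well.

\section{Structural results}\label{sec-structure}

We finish by returning to the questions in~\cite[Section~4]{hovey}.
There, a submodule $M$ of the unit $K$ is sent to the two-sided ideal
$I(M)$ that is the image of $M\wedge R\to R$, and Hovey asks whether
this assignment is one-to-one. He also suggests that $K$ should always
be a principal module.

\begin{proposition}\label{prop-submodules}
For any closed monoidal structure and any submodule $M$ of the unit, we
have $M=I(M)K$. In particular, $M\mapsto I(M)$ is one-to-one.
\end{proposition}

\begin{proof}
By right exactness, $I(M)$ is the ideal that Lemma~\ref{lem-quotient}
attaches to $K\to K/M$.
\end{proof}

\begin{proposition}\label{prop-principal}
If $R/\rad R$ is semisimple, then the unit of every closed monoidal
structure is principal. For general $R$, the unit of a closed symmetric
monoidal structure need not be principal.
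\end{proposition}

\begin{proof}
By Lemma~\ref{lem-quotient}, $K$ is finitely generated, and the
semisimple module $K/(\rad R)K$ has a commutative endomorphism ring. No
simple module can therefore occur in it twice, so it is principal.
Nakayama's lemma shows that $K$ is principal too. On the other hand, a
nonprincipal ideal of a Dedekind domain $R$ is projective with
endomorphism ring $R$, so it is a unit by
Theorem~\ref{thm-projective}.
\end{proof}

Finally, Hovey proposes studying structures with good flatness
properties. Exactness forces the existence of a vertex without loops,
whatever the unit may be.

\begin{proposition}\label{prop-exact}
Let $R$ be left Artinian of large characteristic, and suppose a closed
symmetric monoidal structure on $R$-modules is exact in each variable.
Then $\Ext^1_R(L,L)=0$ for every simple quotient $L$ of the unit.
\end{proposition}

\begin{proof}
Let $I$ be the ideal attached to $K\to L$. The functor $X\mapsto X/IX$
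is exact, so the zero map $I/I^2\to R/I$ is injective, and $I=I^2$.
Hence $I$ kills every extension $E$ of $L$ by $L$. By
Theorem~\ref{thm-ext}, the map $K\to L$ lifts to $E$. The lift factors
through $K/IK=L$, and so splits the extension.
\end{proof}

In particular, if a finite-dimensional algebra over an algebraically
closed field of characteristic $0$ has an exact closed symmetric
monoidal structure, then it also has a closed symmetric monoidal
structure whose unit is simple.

\begin{thebibliography}{99}

\bibitem{cs} K.~Coulembier and A.~Sherman, \emph{Absolutely flat
algebras in tensor categories}, arXiv:2608.13137.

\bibitem{denef} J.~Denef, \emph{The Diophantine problem for polynomial
rings and fields of rational functions}, Trans. Amer. Math. Soc.
\textbf{242} (1978), 391--399.

\bibitem{eg} P.~Etingof and S.~Gelaki, \emph{Finite symmetric integral
tensor categories with the Chevalley property}, with an appendix by
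K.~Coulembier and P.~Etingof, arXiv:1901.00528.

\bibitem{egno} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik,
\emph{Tensor categories}, Mathematical Surveys and Monographs 205,
American Mathematical Society, 2015.

\bibitem{flk} F.~Foltz, C.~Lair and G.~M. Kelly, \emph{Algebraic
categories with few monoidal biclosed structures or none}, J. Pure
Appl. Algebra \textbf{17} (1980), 171--177.

\bibitem{hovey} M.~Hovey, \emph{Additive closed symmetric monoidal
structures on $R$-modules}, J. Pure Appl. Algebra \textbf{215} (2011),
789--805. Our references are to the version arXiv:0906.1125.

\bibitem{ht} H.-L. Huang and B.~Torrecillas, \emph{Quiver bialgebras
and monoidal categories}, Colloq. Math. \textbf{131} (2013), 287--300.

\bibitem{ilp} K.~Igusa, S.~Liu and C.~Paquette, \emph{A proof of the
strong no loop conjecture}, Adv. Math. \textbf{228} (2011), 2731--2742.

\bibitem{mat} Yu.~V. Matiyasevich, \emph{Hilbert's tenth problem}, MIT
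Press, 1993.

\bibitem{stone} M.~H. Stone, \emph{Postulates for the barycentric
calculus}, Ann. Mat. Pura Appl. \textbf{29} (1949), 25--30.

\bibitem{watts} C.~E. Watts, \emph{Intrinsic characterizations of some
additive functors}, Proc. Amer. Math. Soc. \textbf{11} (1960), 5--8.

\end{thebibliography}

\end{document}
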